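\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cmax}{c_\infty}
\newcommand{\onenorm}[1]{\|#1\|_1}
\newcommand{\supnorm}[1]{\|#1\|_\infty}
\newcommand{\dd}{\bar\partial}

\title{Minimizing total incidence in epidemics\\
with latency and heterogeneous individuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Britton and Leskel\"a proved that under a linear budget for interventions, the
total incidence of a homogeneous SIR epidemic is minimized by one lockdown at
the highest admissible level. We extend this theorem to infections with two
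stages, including the SEIR model, in populations whose members differ in
susceptibility and infectivity. If the generation time density is log-concave
and the second stage is not initially in decline, then one lockdown at the
highest level is the unique optimum among all measurable strategies. The
conclusion fails, for suitable data, in every two-stage model whose generation
time density is not log-concave. It can also fail without the initial
condition, or with three stages. Finally, we identify the continuous nonlinear
costs for which such a lockdown is optimal, and show that for the remaining
costs an optimal intervention is still never paused, unless the budget suffices
to end the epidemic exactly at herd immunity.
\end{abstract}

\section{Introduction}

A society that can afford only a limited amount of restrictions during an
epidemic must decide how to distribute them over time. For the SIR model the
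answer is known: the whole budget should be spent on one lockdown which is as
strict as possible \cite{BL}. In that model all individuals are alike, and they
are fully infectious from the moment of infection. For most diseases neither is
true, which leads to the following questions.
\begin{quote}
\emph{Is one strict lockdown still the best choice when infectiousness develops
with a delay and individuals differ? For which diseases does it pay to use the
budget in another way?}
\end{quote}

\noindent
We consider individuals of types $k=1,\dots,n$, where type $k$ has
susceptibility $\theta_k>0$ and infectivity $\nu_k>0$. An infection passes
through two stages, which are left at rates $\sigma,\gamma>0$ and have
transmission rates $\alpha,\beta\ge0$, not both zero. An intervention strategy
is a measurable function $u:[0,\infty)\to[0,1]$, and strategies that agree
almost everywhere are identified. The shares of type-$k$ individuals who are
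susceptible, in the first stage, and in the second stage satisfy
\begin{equation}\label{eq:Model}
 \begin{aligned}
  S_k' &= -(1-u)\theta_k S_k F,\\
  E_k' &= (1-u)\theta_k S_k F-\sigma E_k,\\
  I_k' &= \sigma E_k-\gamma I_k.
 \end{aligned}
\end{equation}
Here $F=\alpha E+\beta I$ is the force of infection, and we use the weighted sums
\[
 S=\sum_k\nu_k\theta_kS_k,\qquad E=\sum_k\nu_kE_k,\qquad I=\sum_k\nu_kI_k.
\]
Initial values are nonnegative, with $S_k(0)>0$ and $E(0)+\beta I(0)>0$, so that
$F(t)>0$ for $t>0$. The case $\alpha=0$ is the SEIR model, and $0<\alpha\le\beta$
allows for presymptomatic transmission. The case $n=1$, $\beta=0$ is the SIR
model, with $E$ as the infectious class; then $I$ plays no role and we may take
$I(0)=0$.

The expected transmission rate at time $t$ after infection is
\[
 A(t)=\alpha e^{-\sigma t}+\beta\sigma\int_0^te^{-\sigma y-\gamma(t-y)}\,dy,
 \qquad\text{with}\qquad
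 \cR=\int_0^\infty A(t)\,dt=\frac\alpha\sigma+\frac\beta\gamma .
\]
Thus $A/\cR$ is the generation time density, and herd immunity means $\cR S\le1$.
A strategy is judged by
\begin{itemize}
\item its total incidence $1-\sum_kS_k(\infty)/\sum_kS_k(0)$, which is to be minimized,
\item its cost $\onenorm{u}=\int_0^\infty u(t)\,dt$, which may not exceed $c_1>0$,
\item its maximum level $\supnorm{u}$, which may not exceed $\cmax\in(0,1]$.
\end{itemize}
A \emph{maximal lockdown} is a strategy of the form
\begin{equation}\label{eq:Lockdown}
 u=\cmax 1_{(t_1,t_2)},\qquad 0\le t_1<t_2<\infty.
\end{equation}
A subscript $0$ on a trajectory, as in $F_0$, refers to the epidemic with $u=0$.

\subsection{Linear costs in the SIR model}

Bliman et al.\ \cite{BDPV} and Ketcheson \cite{K} minimized total incidence
over interventions confined to a given time window. Bliman and Duprez \cite{BD}
let a window of fixed length move, and showed that its best position is unique.
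Feng, Iyer, and Li \cite{FIL} proved that finitely many lockdowns of a fixed level
and total length are best merged into one. Building on \cite{BD,FIL}, Britton and
Leskel\"a \cite[Theorem 1]{BL} proved that a maximal lockdown of duration
$c_1/\cmax$ is optimal among all piecewise continuous strategies with
$\onenorm{u}\le c_1$ and $\supnorm{u}\le\cmax$. More recently, Bliman et al.\
\cite{BBLRV} also obtained a single intervention interval under an $L^1$
constraint, and showed that at most two intervals are needed if the transmission
rate changes once at a known time. To our knowledge, \cite{BL,BBLRV} contain the
strongest available results on this problem.

\subsection{Other costs and other models}

Pontryagin's maximum principle has long been applied to epidemics, see for
example Behncke \cite{Be}. Kruse and Strack \cite{KS} weighed the cost of
distancing against that of infections in the SIR model, and gave conditions under
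which every optimal policy has a single peak. For heterogeneous contact networks,
the timing of one quarantine has been studied by Atias and Assaf \cite{AA} and by
Roz\'an, Kuperman, and Bouzat \cite{RKB}, with the shape of the intervention
prescribed in advance.

The optimality theorems in \cite{BDPV,K,BD,FIL,BL,BBLRV} concern one type of
individual and one stage of infection. Latency, several types, and nonlinear
costs are left open in \cite{BL}, and heterogeneity also in \cite{FIL}. An
obstacle is that the orbits of the SIR model under a constant control are
explicit plane curves, on which the merging argument of \cite{FIL} relies. No such
formula is available with two stages, and our proof takes a different route.

\section{Theoretical results}

\subsection{Optimal intervention strategy}

The shape of the optimum is governed by the sign of
\[
 \Delta=\beta(\gamma\cR-\alpha).
\]
Since $(A')^2-AA''=\sigma^2\Delta e^{-(\sigma+\gamma)t}$, the generation time
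density is log-concave if and only if $\Delta\ge0$. This holds in the SIR and SEIR
models, and whenever $\alpha\le\beta$ or $\sigma\le\gamma$. We also use the condition
\begin{equation}\label{eq:Init}
 \sigma E(0)\ge\gamma I(0),
\end{equation}
which says that $I'(0)\ge0$. It holds if the initial cases are newly infected,
or if the epidemic is in its phase of exponential growth.

\begin{theorem}\label{the:Main}
Assume $\Delta\ge0$ and \eqref{eq:Init}. Then exactly one strategy minimizes total
incidence subject to $\onenorm{u}\le c_1$ and $\supnorm{u}\le\cmax$. It is a
maximal lockdown of duration $D=c_1/\cmax$, and herd immunity holds when it is
lifted. The same is true if \eqref{eq:Init} is replaced by
\begin{equation}\label{eq:Seed}
 \gamma\cR I(0)<e^{-2(\sigma+\gamma)D}\max_{t\ge0}F_0(t).
\end{equation}
\end{theorem}

The case $n=1$, $\beta=0$ contains \cite[Theorem 1]{BL}, which is not used in the
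proof. The proof also shows that the same lockdown minimizes the incidence within
every type. For a given $D$ and given susceptible shares with $\cR S(0)>1$,
condition \eqref{eq:Seed} holds for all sufficiently small initial infected shares,
however they are divided between the stages (Lemma~\ref{the:Outbreak}).

\subsection{Nonlinear costs}

By a \emph{cost function} we mean a continuous $c:[0,\cmax]\to[0,\infty)$ that
vanishes exactly at $0$. A strategy is now admissible if $\supnorm{u}\le\cmax$ and
$\int_0^\infty c(u(t))\,dt\le c_1$. Every admissible strategy has
$\cR S(\infty)\le1$, and the inequality is strict if $\inf_{v>0}c(v)/v>0$
(Lemma~\ref{the:Gain}).

\begin{theorem}\label{the:Cost}
Assume $\Delta\ge0$ and \eqref{eq:Init}, and let $c$ be a cost function.
\begin{enumerate}[(a)]
\item Some maximal lockdown is optimal if and only if
$c(v)\ge v\,c(\cmax)/\cmax$ for all $v$. In that case it is the unique optimum,
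and its duration is $c_1/c(\cmax)$.
\item Every optimal strategy with $\cR S(\infty)<1$ is positive on one interval
$(t_1,t_2)$, where $t_2\le\infty$, and zero elsewhere.
\item If $c$ is convex, an optimal strategy exists. If $c$ is strictly convex,
every strategy as in (b) is continuous and tends to zero as $t\to t_2$.
\end{enumerate}
\end{theorem}

Part (a) covers all concave costs. Strictly convex costs call for a gradual
release, but not for a pause.

\subsection{Sharpness}

We return to the linear cost, and examine the hypotheses of Theorem~\ref{the:Main}.

\begin{theorem}\label{the:Sharp}
In each of the following situations, no maximal lockdown is optimal.
\begin{enumerate}[(a)]
\item The parameters, the susceptible shares, and $c_1$ are arbitrary subject to
$\Delta<0$ and $\cR S(0)>1$; then $E(0)+I(0)$ is taken small enough, and $\cmax$
close enough to $1$.
\item The model is SEIR, \eqref{eq:Init} fails, $I_0$ is not monotone, and
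$(c_1,\cmax)$ is suitably chosen.
\item The model is homogeneous SEIR with an additional latent stage, all three
stages are left at rate $1$, all initial cases are newly infected, and the
transmission rate, the initial shares, and $(c_1,\cmax)$ are suitably chosen.
\end{enumerate}
\end{theorem}

Theorems~\ref{the:Main} and \ref{the:Sharp}(a) give a dichotomy for
\eqref{eq:Model}: a maximal lockdown is optimal for all $(c_1,\cmax)$ and all
populations and initial states satisfying \eqref{eq:Init} \emph{if and only if}
the generation time density is log-concave. In (c) this density is $t^2e^{-t}/2$,
so log-concavity alone does not suffice beyond two stages.

\section{Examples}

\subsection{Start time of a complete lockdown}

Consider the SEIR model with $\cmax=1$, $\cR S(0)>1$, and \eqref{eq:Init}. By
Lemma~\ref{the:Gain}, the optimal start time $\tau$ maximizes
\[
 \int_\tau^{\tau+D}F(t)\,dt=k_1\,(E_0+I_0)(\tau)+(k_2-k_1)\,I_0(\tau),
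\]
where $k_1=\int_0^DA(t)\,dt$ is smaller than $k_2=\cR(1-e^{-\gamma D})$. The sum
$E_0+I_0$ peaks when herd immunity is reached, and $I_0'>0$ at all positive times
up to and including that moment (see the proof of Proposition~\ref{the:Timing}).
Hence the lockdown should begin strictly \emph{after} herd immunity, while
prevalence is still rising. In the SIR model it begins exactly at herd immunity.

\subsection{Quadratic cost}

The case $\cR S(\infty)=1$ excluded in Theorem~\ref{the:Cost}(b) does occur. Take
the SIR model with $\theta_1=\nu_1=1$ and $\cR S(0)>1$. Put $d=S-1/\cR$ and
$K=E(0)/d(0)^2$, and use the feedback
\[
 1-u=\frac{1}{\cR S\,(1+2Kd)}.
\]
Then $dE/dS=2Kd$, so that $E=Kd^2$ and $d'=-\sigma Kd^2/(1+2Kd)$. It follows that
$d(t)$ and $u(t)$ are $O(1/t)$, and that $\supnorm{u}=u(0)<1$. For $c(v)=v^2$, a
finite budget can therefore remove the whole overshoot beyond herd immunity,
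which is impossible for the linear cost.

\section{Discussion}

It was anticipated in \cite{BL} that more realistic models would not change the
optimal strategy qualitatively, whereas nonlinear costs might.
Theorem~\ref{the:Main} confirms the first expectation for an exponential latent
period and for individual variation in susceptibility and infectivity, and
Theorem~\ref{the:Cost} tells exactly which cost functions change the answer.
Theorem~\ref{the:Sharp}(a) shows that the course of infection can matter too. The
condition $\Delta<0$ describes a short and highly infectious stage followed by a
long and weakly infectious one.

Several questions remain. We have not determined the optimum when $\Delta<0$, nor
shown that the optimum for a convex cost is unique or has a single peak. The
three-stage example uses oscillations caused by the initial state, and a positive
result may still hold for an epidemic that starts in exponential growth. Finally,
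mixing in \eqref{eq:Model} is separable and interventions affect all types equally,
so general contact matrices and targeted interventions are not covered.

\section{Proofs}

Write $q=1-u$ and $\kappa=\sigma+\gamma$. As is standard for separable mixing
\cite{DHB}, we express the susceptible shares through $X(t)=\int_0^tqF\,dy$. Then
$S_k=S_k(0)e^{-\theta_kX}$ and $S=s(X)$, where
$s(x)=\sum_k\nu_k\theta_kS_k(0)e^{-\theta_kx}$ satisfies $s'<0$, and
\begin{equation}\label{eq:Reduced}
 X'=qF,\qquad E'=q\,s(X)F-\sigma E,\qquad I'=\sigma E-\gamma I.
\end{equation}
The remaining infectivity $Y=\cR E+(\beta/\gamma)I$ satisfies $F\le\kappa Y$ and
\begin{equation}\label{eq:YF}
 Y'=(q\cR S-1)F,\qquad
 F'=(\alpha qS-\kappa)F+\sigma\gamma Y,\qquad
 \cR F-\alpha Y=\Delta I/\gamma .
\end{equation}
We also put
\[
 B=(\alpha S-\kappa)F+\sigma\gamma Y,\qquad h=\alpha S'+\sigma\gamma(\cR S-1).
\]
Thus $F'=B-\alpha uSF$, and $h\le0$ once herd immunity holds. Differentiating the
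last identity in \eqref{eq:YF} gives
\begin{equation}\label{eq:B}
 \cR B=\alpha(\cR S-1)F+\Delta I'/\gamma .
\end{equation}
Statements about $u$ and about derivatives that involve $u$ hold almost everywhere.

\subsection{Proof of Theorem~\ref{the:Main}}

Steps (i)--(iv) are carried out for a general cost function $c$, and steps (i)
and (ii) use no assumption on $\Delta$ or on the initial state. In steps
(iii)--(v) we assume $\Delta\ge0$ and \eqref{eq:Init}.

\medskip
(i) \emph{Reduction}. The incidence in each type is strictly increasing in
$X(\infty)$. By Lemma~\ref{the:Gain}, minimizing it is equivalent to maximizing
the \emph{gain}
\[
 W(u)=\int_0^\infty u(t)F(t)\,dt .
\]
Let $u$ be any optimal strategy with $\cR S(\infty)<1$. For the linear cost an
optimum exists (Lemma~\ref{the:Existence}), and every optimum satisfies this
inequality (Lemma~\ref{the:Gain}). Because a positive gain is attainable, $u\ne0$.
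Let $t_2\in(0,\infty]$ be the essential supremum of the set $\{t:u(t)>0\}$.

\medskip
(ii) \emph{Multipliers}. By Proposition~\ref{the:PMP}, $u$ exhausts the budget, and
there are a constant $\lambda>0$ and functions $a,b,G$ such that
\begin{gather}
 a'=\sigma(a-b)-\alpha qG,\qquad b'=\gamma b-\beta qG,\qquad G'=Sa',
 \label{eq:Adjoint}\\
 (a,b,G)(\infty)=(\cR,\beta/\gamma,1),\qquad Ea'+Ib'=\lambda c(u),
 \label{eq:Hamilton}
\end{gather}
and such that, with $\phi=FG$, the value $v=u(t)$ attains the maximum
\begin{equation}\label{eq:Max}
 \psi(t)=\max_{0\le v\le\cmax}\{v\phi(t)-\lambda c(v)\}.
\end{equation}
The function $\psi$ is continuous and nonnegative. With
$\ell=\lambda\inf_{v>0}c(v)/v\ge0$, we have $\psi>0$ exactly where $\phi>\ell$.
Moreover, $u>0$ where $\phi>\ell$, and $u=0$ where $\phi<\ell$.

The proof rests on the three functions
\[
 Q=\beta a-\gamma\cR b,\qquad Z=\cR G-a,\qquad M=\Delta Z+\alpha(\cR S-1)Q,
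\]
all of which tend to zero at infinity. By \eqref{eq:Adjoint},
$\beta a'-\alpha b'=\sigma Q$. Solving this equation and
$Ea'+Ib'=\lambda c(u)$ for $a'$ and $b'$ gives
$Fb'=\beta\lambda c(u)-\sigma EQ$ and
\begin{equation}\label{eq:a}
 Fa'=\alpha\lambda c(u)+\sigma IQ .
\end{equation}
Hence $FQ'=\sigma\gamma YQ-\Delta\lambda c(u)$. Since $Q(\infty)=0$,
\begin{equation}\label{eq:Q}
 Q(t)=\Delta\lambda\int_t^\infty\frac{c(u(y))}{F(y)}
 \exp\Big(-\sigma\gamma\int_t^y\frac YF\Big)\,dy
 \qquad\text{whenever }F(t)>0 .
\end{equation}
So $Q$ has the sign of $\Delta$ on $(0,t_2)$. On $[t_2,\infty)$ we have $Q=0$, the
functions $a,b,G$ are constant, and $Z=M=0$.

The equation $Ea'+Ib'=\lambda c(u)$ can be rewritten as
$\phi=\psi+\sigma E(a-b)+\gamma Ib$. Substituting this into $FZ=\cR\phi-Fa$, we find
that the coefficients of $E$ and $I$ are $\sigma Q/\gamma$ and $-Q$. Together with
\eqref{eq:Adjoint}, this gives
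\begin{equation}\label{eq:Z}
 FZ=\cR\psi+QI'/\gamma,\qquad Z'=(\cR S-1)a'.
\end{equation}
The first identity holds for all $t\ge0$ by continuity. Next,
\[
 F(\Delta a'+\alpha Q')=\sigma Q(\Delta I+\alpha\gamma Y)=\sigma\gamma\cR FQ
\]
by \eqref{eq:YF}. Combining this with \eqref{eq:Z} and \eqref{eq:B}, we obtain
\begin{equation}\label{eq:M}
 M'=\cR Qh,\qquad\text{and}\qquad FM=\cR QB\quad\text{where }\psi=0 .
\end{equation}
Finally, $\phi'=(B-\alpha uSF)G+SFa'$, so \eqref{eq:a} and
$\psi=u\phi-\lambda c(u)$ yield
\begin{equation}\label{eq:Phi}
 \phi'=BG+\sigma SIQ-\alpha S\psi .
\end{equation}
The right side is continuous, so $\phi$ is continuously differentiable.

\medskip
(iii) \emph{Positivity}. Since $\Delta\ge0$, \eqref{eq:Q} and \eqref{eq:a} give
$Q\ge0$ and $a'\ge0$. By \eqref{eq:Z}, the function $Z$ is nondecreasing until herd
immunity and nonincreasing afterwards, with limit zero. If $F(0)>0$, then
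\eqref{eq:Z} and \eqref{eq:Init} give $Z(0)\ge0$. If $F(0)=0$, then $I(0)=0<E(0)$,
so $I'>0$ and $Z\ge0$ at small positive times. In both cases $Z\ge0$ everywhere.

Before herd immunity, both terms in the definition of $M$ are therefore
nonnegative. After herd immunity, $M'=\cR Qh\le0$ and $M(\infty)=0$. Hence $M\ge0$
everywhere.

\medskip
(iv) \emph{Absence of pauses}. We claim that for some $t_1<t_2$,
\begin{equation}\label{eq:NoPause}
 u=0\text{ outside }(t_1,t_2),\qquad
 \phi(t)>\ell\text{ or }u(t)=1\text{ for almost every }t\in(t_1,t_2).
\end{equation}

Suppose first that $\Delta>0$, so that $Q>0$ and $I>0$ on $(0,t_2)$. By
\eqref{eq:M}, $B\ge0$ at every point of $(0,t_2)$ where $\phi\le\ell$. If
$\phi=\ell$ at such a point, then also $G\ge0$, and \eqref{eq:Phi} gives
$\phi'\ge\sigma SIQ>0$. Thus $\phi$ meets the level $\ell$ at most once in
$(0,t_2)$, and only from below. So for some $t_1$ we have $\phi<\ell$ on $(0,t_1)$
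and $\phi>\ell$ on $(t_1,t_2)$, and $t_1<t_2$ because $u\ne0$.

Suppose next that $\Delta=0$. Then $\alpha>0$ and $Q=0$, so that
\[
 FZ=\cR\psi,\qquad FZ'=\alpha\lambda(\cR S-1)c(u).
\]
Let $t_1$ be the essential infimum of $\{t:u(t)>0\}$, and let $t\in(t_1,t_2)$. If
$\cR S(t)>1$, then $Z(t)>Z(0)\ge0$. If $\cR S(t)<1$, then $Z(t)>Z(\infty)=0$. In both
cases $\psi(t)>0$, that is, $\phi(t)>\ell$. The remaining times form an interval
on which $S$ is constant, and there $u=1$. This proves \eqref{eq:NoPause}.

\medskip
(v) \emph{Timing}. From now on $c(v)=v$, so that $\ell=\lambda$. By \eqref{eq:Max}
and \eqref{eq:NoPause}, $u=\cmax1_{(t_1,t_2)}$, and $t_2-t_1=D$ because the budget
is exhausted. Hence $t_1$ maximizes
\[
 g(\tau)=W(\cmax1_{(\tau,\tau+D)}),\qquad\tau\ge0 .
\]
By Proposition~\ref{the:Timing}(a), $g''<0$ at every critical point in
$(0,\infty)$. Between two maximizers there would be a local minimum, so the
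maximizer is unique. If herd immunity did not hold at time $t_2$, then continuity
and Proposition~\ref{the:Timing}(b) would give $g'>0$ just to the right of $t_1$,
which is impossible. This proves the theorem under \eqref{eq:Init}.

\medskip
(vi) \emph{Small initial shares}. Assume now \eqref{eq:Seed} and $I'(0)<0$, and put
$F_*=\gamma\cR I(0)$. Condition \eqref{eq:Init} was used only through
$Q(0)I'(0)\ge0$ and $\Delta I'(0)\ge0$, which are trivial for $\Delta=0$. So let
$\Delta>0$. Then $F(0)>0$, and $Q>0$ on $[0,t_2)$. Also $t_2<\infty$, because
$\phi(\infty)=0<\lambda$.

Let $t_0\le t_2$ be the first time at which $Z\ge0$. By \eqref{eq:Z}, $I'<0$ on
$[0,t_0)$. Hence $\sigma E\le\gamma I$ and $F\le\gamma\cR I\le F_*$ on $[0,t_0]$.
Steps (iii) and (iv) apply on $[t_0,\infty)$. They give $t_1\in[t_0,t_2]$ such that
$u=0$ and $F'=B\ge0$ on $(t_0,t_1)$, and $u=\cmax$ on $(t_1,t_2)$. In particular
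$t_2-t_1\le D$. On $[t_2,\infty)$ we have $F=\phi\le\lambda$. Since
$F'\ge-\kappa F$, it follows that $F\le\lambda e^{\kappa D}$ on $[t_0,\infty)$.
Comparing $u$ with the lockdown that starts at a maximum point of $F_0$, we get
\[
 c_1e^{-\kappa D}\max F_0\le W(u)\le c_1\max\{F_*,\lambda e^{\kappa D}\}.
\]
By \eqref{eq:Seed}, this forces $\lambda>F_*$.

Since $G$ is nondecreasing with limit $1$, we conclude that $\phi\le F<\lambda$ on
$[0,t_0]$. So $u=0$ and $\psi=0$ there, and \eqref{eq:Z} gives $I'(t_0)\ge0$. Thus
$t_0$ is the first zero of $I_0'$, which does not depend on $u$. Every optimal
strategy vanishes until this time, and the state at this time satisfies
\eqref{eq:Init}. The case already proved completes the argument. \qed

\subsection{Proof of Theorem~\ref{the:Cost}}

(a) If the inequality holds, every admissible strategy has
$\onenorm{u}\le c_1\cmax/c(\cmax)$. By Theorem~\ref{the:Main}, the unique optimum
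under this weaker constraint is a maximal lockdown of duration $c_1/c(\cmax)$, and
this lockdown is admissible. Conversely, let \eqref{eq:Lockdown} be optimal. It is
integrable, so $\cR S(\infty)<1$ and step (ii) applies. By continuity of $\phi$,
both $v=0$ and $v=\cmax$ attain the maximum in \eqref{eq:Max} at time $t_2$. Hence
$\phi(t_2)=\lambda c(\cmax)/\cmax$ and $v\phi(t_2)\le\lambda c(v)$ for all $v$.

(b) This follows from \eqref{eq:NoPause}.

(c) Existence is Lemma~\ref{the:Existence}. If $c$ is strictly convex, the maximizer
in \eqref{eq:Max} is unique, depends continuously on $\phi(t)$, and is zero when
$\phi(t)=0$. The claim follows because $\phi$ is continuous and $\phi(\infty)=0$. \qed

\subsection{Proof of Theorem~\ref{the:Sharp}}

Postponing the end of a lockdown increases its gain, so we only need to consider
maximal lockdowns of duration $D=c_1/\cmax$.

(a) Let first $\cmax=1$, and suppose that $u=1_{(t_1,t_2)}$ is optimal. If $t_1=0$,
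then $W(u)\le Y(0)$ by \eqref{eq:YF}. By Lemma~\ref{the:Outbreak}, the optimal gain
has a positive lower bound independent of $E(0)$ and $I(0)$. Hence $t_1>0$ when
these are small. Step (ii) then gives
\begin{equation}\label{eq:Above}
 \phi(t_1)=\phi(t_2)=\lambda,\qquad \phi\ge\lambda\text{ on }[t_1,t_2].
\end{equation}
On $[t_1,t_2)$, the function $S$ is constant and $Q<0$.

If $\cR S\ge1$ on this interval, then $M'=\cR Qh\le0$, so $M(t_1)\ge M(t_2)=0$. By
\eqref{eq:M}, $B(t_1)\le0$. Since $G(t_1)>0$, \eqref{eq:Phi} gives $\phi'(t_1)<0$,
contradicting \eqref{eq:Above}.

If $\cR S<1$ on this interval, we solve \eqref{eq:Reduced} and \eqref{eq:Adjoint}
with $q=0$, and find that $G=1-\cR S+Sa$ and
\[
 F(t)=E(t_1)A(t-t_1)+\beta I(t_1)e^{-\gamma(t-t_1)},\qquad
 a(t)=\int_{t_2-t}^\infty A(y)\,dy .
\]
The inequality $\Delta<0$ means that $\alpha(\sigma-\gamma)>\beta\sigma>0$, so both
coefficients in
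\[
 A(t)=\Big(\alpha-\frac{\beta\sigma}{\sigma-\gamma}\Big)e^{-\sigma t}
 +\frac{\beta\sigma}{\sigma-\gamma}e^{-\gamma t}
\]
are positive. Thus $\phi=(1-\cR S)F+SFa$ is a positive combination of exponential
functions, not all constant. It is strictly convex, again contradicting
\eqref{eq:Above}.

Now let $u_*$ be an optimum for $\cmax=1$. It has bounded support because
$\phi(\infty)=0<\lambda$. The gain $g(\tau)$ is jointly continuous in
$(\tau,\cmax)$. For large $\tau$ it is at most $c_1\kappa Y_0(\tau)$, since $Y$ is
nonincreasing after herd immunity. Hence $\max_\tau g(\tau)$ is attained and is
continuous in $\cmax$. It is smaller than $W(u_*)$ for $\cmax=1$, and therefore
smaller than $W(\cmax u_*)$ for $\cmax$ near $1$.

(b) The function $F_0=\beta I_0$ initially decreases and is not monotone. So there
are times $y_1<y_2<y_3$ and a level $m$ with
\begin{equation}\label{eq:Dip}
 F_0(y_2)<m<\min\{F_0(y_1),F_0(y_3)\}.
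\end{equation}
Let $D$ be the measure of the bounded set $U=\{t:F_0(t)>m\}$. For any interval $J$
of length $D$,
\[
 \int_UF_0-\int_JF_0=\int_{U\setminus J}(F_0-m)+\int_{J\setminus U}(m-F_0)>0,
\]
because if the first integral on the right vanishes, then $J\supset(y_1,y_3)$ and
the second is positive. The difference is continuous in the position of $J$ and has
a positive limit at infinity, so it is bounded away from zero.

Put $c_1=\cmax D$ and let $\cmax\to0$. Then $F\to F_0$, uniformly in time and over
all strategies bounded by $\cmax$. On a bounded interval $[0,T]$ this follows from
Gr\"onwall's inequality, and for $t\ge T$ we have $F(t)\le\kappa Y(T)$ provided
that $\cR S(T)\le1$. Hence for small $\cmax$ we have $W(\cmax1_U)>W(\cmax1_J)$ for
all $J$.

(c) The model is
\[
 S'=-q\beta SI,\qquad \tilde E'=q\beta SI-\tilde E,\qquad
 E'=\tilde E-E,\qquad I'=E-I,
\]
started from $(1-\epsilon,\epsilon,0,0)$. With $F=\beta I$, $\cR=\beta$, and
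$Y=\beta(\tilde E+E+I)$, we again have $Y'=(q\cR S-1)F$, and $F\le Y$. So
Lemma~\ref{the:Gain} and the argument in (b) remain valid, and it suffices to verify
\eqref{eq:Dip}. As $\beta\downarrow1$ and $\epsilon\downarrow0$, the function
$F_0/\epsilon$ converges locally uniformly to the last component of the solution of
the linear system with $q\beta S=1$, namely
\[
 \frac13+\frac23e^{-3t/2}\cos\Big(\frac{\sqrt3}{2}t+\frac{2\pi}{3}\Big).
\]
This function oscillates around $1/3$. Hence \eqref{eq:Dip} holds for $\beta$
slightly above $1$ and all small $\epsilon$. \qed

\appendix

\section{Reduction}\label{sec:Reduction}

Appendix~\ref{sec:Reduction} relates total incidence to the gain and proves that
optima exist. Appendix~\ref{sec:Multipliers} derives the optimality conditions on the
infinite horizon. Appendix~\ref{sec:Timing} treats the start time.

\subsection{Final size}

Let $\Phi(x)=\int_0^xs(y)\,dy$, which is bounded on $[0,\infty)$. The next lemma is a
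controlled form of the classical final size relation, whose SIR version is used in
\cite{BDPV,K,FIL,BL}.

\begin{lemma}\label{the:Gain}
Let $u\le\cmax$ satisfy $\int_0^\infty c(u)\,dt<\infty$. Then $E$ and $I$ are
integrable and tend to zero, and $\cR S(\infty)\le1$, with strict inequality if
$\onenorm{u}<\infty$. Among such strategies, $X(\infty)$ is a strictly decreasing
function of $W(u)$.
\end{lemma}

\begin{proof}
The input $qSF=\Phi(X)'$ in \eqref{eq:Reduced} is integrable. Hence $E,I,F,Y$ are
integrable and tend to zero.

Suppose that $\rho=\cR S(\infty)\ge1$. By \eqref{eq:YF},
$Y'\ge-\kappa(1-q\rho)_+Y$. If $\rho>1$, then $(1-q\rho)_+$ is bounded and vanishes
outside the set $\{u>1-1/\rho\}$, which has finite measure. If $\onenorm{u}<\infty$,
we use $(1-q\rho)_+\le u$. In both cases $(1-q\rho)_+$ is integrable, so $Y$ is
bounded away from zero, a contradiction.

Integrating $Y'=\cR\Phi(X)'-X'-uF$ gives
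\[
 W(u)=Y(0)+\cR\Phi(X(\infty))-X(\infty).
\]
The function $\cR\Phi(x)-x$ is strictly decreasing on $\{x:\cR s(x)\le1\}$, and this
half-line contains $X(\infty)$.
\end{proof}

\begin{lemma}\label{the:Outbreak}
Let $\cR S(0)>1$, and let $t_H$ be the time at which the uncontrolled epidemic
reaches herd immunity. There is $y_*>0$, independent of $E(0)$ and $I(0)$, such that
every strategy vanishing on $[0,t_H]$ has
\[
 F(t_H+t)\ge y_*\min\{A(t)/\cR,\ \gamma e^{-\gamma t}\},\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $y_*=\max_{x\ge0}(\cR\Phi(x)-x)>0$. Then $Y(t_H)=Y(0)+y_*$. Discarding all later
infections gives $F(t_H+t)\ge E(t_H)A(t)+\beta I(t_H)e^{-\gamma t}$, and the claim
follows.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{the:Existence}
For a convex cost function, an optimal strategy exists.
\end{lemma}

\begin{proof}
Let $u_j$ be a minimizing sequence. Along a subsequence, $u_j\to u$ weakly* in
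$L^\infty(0,\infty)$, and the uniformly Lipschitz trajectories converge locally
uniformly. By convexity, $\int_0^Tc(u)\le\liminf_j\int_0^Tc(u_j)\le c_1$ for every
$T$, so $u$ is admissible. Since \eqref{eq:Reduced} is affine in the control, the
limit trajectory is that of $u$. Hence
$X_u(T)=\lim_jX_{u_j}(T)\le\lim_jX_{u_j}(\infty)$ for every $T$.
\end{proof}

\section{Multipliers}\label{sec:Multipliers}

\begin{proposition}\label{the:PMP}
Let $c$ be a cost function and $u$ an optimal strategy with $\cR S(\infty)<1$. Then
$\int_0^\infty c(u)\,dt=c_1$, and there are $\lambda>0$ and locally absolutely
continuous $a,b,G$ such that \eqref{eq:Adjoint} and \eqref{eq:Hamilton} hold and $u$
attains the maximum in \eqref{eq:Max}.
\end{proposition}

\begin{proof}
(i) Write \eqref{eq:Reduced} as $z'=f(z,u)$ with $z=(X,E,I)$. Let $V_T(z)$ be the
gain of the shifted strategy $u(T+\cdot)$ started from the state $z$. We first show
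that $V_T$ is smooth, with a small gradient for large $T$.

Choose $x_0<X(\infty)$ and $\epsilon>0$ such that $r_1s(x_0)\le1-\epsilon$, where
\[
 r_2=(\beta+\epsilon)/\gamma,\qquad r_1=r_2+(\alpha+\epsilon)/\sigma .
\]
The open set $\Omega=\{X>x_0,\ 0<E<1,\ 0<I<1\}$ contains $z(T)$ for all large $T$.
Below, $K$ denotes constants that depend neither on the control nor on the starting
point in $\Omega$. Along any trajectory from $\Omega$, the function $L=r_1E+r_2I$
satisfies
\[
 L'=(r_1qS-1)F-\epsilon(E+I)\le-\epsilon F-mL,\qquad m=\epsilon/r_1 .
\]
Thus $F\le Ke^{-mt}$. Let a dot denote the derivative with respect to one coordinate
of the starting point, and put $\bar L=r_1|\dot E|+r_2|\dot I|$ and
$\bar F=\alpha|\dot E|+\beta|\dot I|$. The same computation for the linearized
equations gives
\[
 \bar L'\le-\epsilon\bar F-m\bar L+Ke^{-mt}|\dot X|,\qquad |\dot X|'\le\bar F .
\]
By Gr\"onwall's inequality $\bar L+\epsilon|\dot X|\le K$, and then
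$\bar L\le K(1+t)e^{-mt}$. By dominated convergence, $V_T\in C^1(\Omega)$ and
\[
 \sup_\Omega|\nabla V_T|\le K\int_0^\infty u(T+t)(1+t)e^{-mt}\,dt .
\]
The right side tends to zero as $T\to\infty$, because $\{u>\delta\}$ has finite
measure for every $\delta>0$.

(ii) Take $T$ so large that $z(T)\in\Omega$ and $\int_0^Tc(u)\,dt>0$. Consider the
problem of maximizing
\[
 \int_0^{T'}vF\,dt+V_T(z(T'))
\]
over times $T'>0$ and controls $v:[0,T']\to[0,\cmax]$ such that $z(T')\in\Omega$ and
$\int_0^{T'}c(v)\,dt\le c_1-\int_T^\infty c(u)\,dt$. Any such $v$, followed by
$u(T+\cdot)$, is an admissible strategy whose gain is the above expression. Hence
$(T,u|_{[0,T]})$ solves this problem.

The problem is autonomous with free terminal time, and its data are continuous, and
continuously differentiable in the state. We apply the maximum principle
\cite[Chapter 22]{C}, with the accumulated cost as an additional state. It gives
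$\lambda_0\in\{0,1\}$ and $\lambda\ge0$, not both zero, and an absolutely continuous
$p=(p_X,p_E,p_I)$ with the following properties. For
\[
 H=\lambda_0vF+p\cdot f(z,v)-\lambda c(v),
\]
we have $p'=-\partial_zH$ and $p(T)=\lambda_0\nabla V_T(z(T))$; the value $v=u(t)$
maximizes $H$, and the maximum is zero; and $\lambda=0$ unless the budget is
exhausted. If $\lambda_0=0$, then $p=0$ and $\lambda c(u)=0$ on $[0,T]$, which is
impossible. So $\lambda_0=1$.

For large $T_1<T$, the function $V_{T_1}$ is the gain over a period of length $T-T_1$
plus $V_T$ evaluated at the resulting state. The chain rule therefore gives
$p(T_1)=\nabla V_{T_1}(z(T_1))$. Thus $p$ does not depend on $T$, and by $H=0$ neither
does $\lambda$. So $p$ is defined on $[0,\infty)$, and $p(\infty)=0$ by (i).

(iii) Put $a=\cR-p_E$, $b=\beta/\gamma-p_I$, and $G=1-p_X-Sp_E$. Then
\[
 H=-(1-v)FG+\sigma E(a-b)+\gamma Ib-\lambda c(v).
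\]
The equations for $p_E$ and $p_I$ become those for $a$ and $b$ in
\eqref{eq:Adjoint}, and $p_X'=-S'p_E$ gives $G'=Sa'$. The conditions $p(\infty)=0$ and
$H=0$ become \eqref{eq:Hamilton}, and maximizing $H$ is the same as maximizing in
\eqref{eq:Max}. Finally, $FG>0$ for large $t$. If $\lambda$ were zero, we would have
$u=\cmax$ for all large $t$, at infinite cost. So $\lambda>0$, and the budget is
exhausted.
\end{proof}

\section{Timing}\label{sec:Timing}

\begin{proposition}\label{the:Timing}
Assume $\Delta\ge0$ and $\Delta I'(0)\ge0$. Let $g(\tau)=W(\cmax1_{(\tau,\tau+D)})$,
and let $\tau>0$.
\begin{enumerate}[(a)]
\item If $g'(\tau)=0$, then $g''(\tau)<0$.
\item If $\cR S(\tau+D)>1$ under this lockdown, then $g'(\tau)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the epidemic controlled by $\cmax1_{(\tau,\infty)}$, and let $N=\int_0^tF$.
All its variables are smooth functions of $(t,\tau)$ for $0<\tau\le t$. In this
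region $q=1-\cmax$ and $X=qN+\cmax N_0(\tau)$. A prime on these variables denotes
$\partial_t$. We write $\dd=\partial_t+\partial_\tau$ and $f_0=F_0(\tau)>0$, and
define
\[
 \zeta=\frac{\partial_\tau N}{\cmax f_0},\qquad
 \eta=\frac F{f_0}-1+\cmax\zeta .
\]
Then
\begin{equation}\label{eq:Shift}
 \dd N=f_0(1+\eta),\qquad \dd X=f_0(1+q\eta),\qquad \dd F=f_0\eta' .
\end{equation}
Since $g(\tau)=\cmax(N(\tau+D,\tau)-N_0(\tau))$, we have
$g'(\tau)=\cmax f_0\,\eta(\tau+D,\tau)$. At a critical point, therefore,
\begin{equation}\label{eq:Second}
 \frac{g''(\tau)}{\cmax f_0}=\dd\eta
 =\eta'-\frac{F\,F_0'(\tau)}{f_0^2}+\cmax\dd\zeta
 \qquad\text{at }t=\tau+D .
\end{equation}
We show that the last term is negative and the other two are nonpositive.

(i) Variation of constants in \eqref{eq:Reduced} shows that
$N(t)-\int_0^tA(t-y)\Phi(X(y))\,dy$ does not depend on the control. We have
$\partial_\tau X=\cmax f_0(1+q\zeta)$ after time $\tau$, and $\partial_\tau X=0$
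before it. Hence
\[
 \zeta(t,\tau)=\int_\tau^tA(t-y)\,\big[S(1+q\zeta)\big](y,\tau)\,dy .
\]
This is a Volterra equation with a nonnegative kernel, and its Neumann series gives
$\zeta\ge0$. Thus $\dd X=qF+\cmax f_0(1+q\zeta)>0$ and $\dd S=s'(X)\dd X<0$. Shifting
$t$, $\tau$, and $y$ together, we obtain
\[
 \dd\zeta(t,\tau)=\int_\tau^tA(t-y)\,
 \big[(1+q\zeta)\dd S+qS\,\dd\zeta\big](y,\tau)\,dy .
\]
The Neumann series now gives $\dd\zeta<0$ for $t>\tau$.

(ii) Since $Y=Y(0)+\cR\Phi(X)-N$, \eqref{eq:Shift} gives
$\dd Y=f_0\,(\cR S-1+(q\cR S-1)\eta)$. We apply $\partial_t$ and $\dd$ to the equation
for $F'$ in \eqref{eq:YF}, and use $S'=qs'(X)F$. With
$P=\alpha qS'+\sigma\gamma(q\cR S-1)$, the result is
\[
 F''=(\alpha qS-\kappa)F'+PF,\qquad
 \eta''=(\alpha qS-\kappa)\eta'+P\eta+h .
\]
The first equation also holds for $t<\tau$, where $q=1$ and $P=h$. Fix $\tau$ and
define
\[
 w(t)=\begin{cases}F_0'(t),&t\le\tau,\\ \eta'F-\eta F',&t\ge\tau.\end{cases}
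\]
The identities $N(\tau,\tau)=N_0(\tau)$ and $F(\tau,\tau)=F_0(\tau)$, combined with
\eqref{eq:Shift}, give $\eta=0$ and $\eta'F=F_0'(\tau)$ at $t=\tau$. So $w$ is
continuous, and
\begin{equation}\label{eq:First}
 g'(\tau)=\cmax f_0\,F(\tau+D)\int_\tau^{\tau+D}\frac{w}{F^2}\,dt .
\end{equation}
In the SIR model, the vanishing of this integral is the condition found in
\cite[Theorem 1.1]{FIL}.

(iii) On both sides of $\tau$, with $q=1-u(t)$, we have
\[
 w'=(\alpha qS-\kappa)w+hF .
\]
By \eqref{eq:YF} and \eqref{eq:B}, the function $j=\cR w-\alpha(\cR S-1)F$ then
satisfies
\[
 j'=(\alpha qS-\kappa)j+\sigma\Delta(\cR S-1)I,\qquad j(0)=\Delta I'(0)/\gamma\ge0 .
\]
Hence $j\ge0$ and $w\ge0$ as long as $\cR S\ge1$. Moreover $w(t)>0$ if $t>0$ and
$\cR S(t)>1$, because either $\alpha>0$, or else $\Delta=\beta^2>0$ and $j(t)>0$. In
view of \eqref{eq:First}, this proves (b).

After herd immunity $h\le0$. Thus, once $w$ is negative, it stays negative. If
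$g'(\tau)=0$, then \eqref{eq:First} forces $w(\tau)\ge0\ge w(\tau+D)$. Since
$\eta(\tau+D,\tau)=0$, this means that $F_0'(\tau)\ge0$ and $\eta'(\tau+D,\tau)\le0$.
Together with (i) and \eqref{eq:Second}, this proves (a).
\end{proof}

\end{document}
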